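\documentclass{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Uniqueness for focusing mean field games]{Uniqueness and multiplicity for focusing mean field games up to the mass-critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q89, 35A02, 35J92}
\keywords{Mean field games, aggregation, uniqueness, Picone inequality, Hopf--Cole transformation}

\begin{abstract}
We consider the stationary mean field game
\[
-\Delta u+H(\nabla u)+\lambda=V(x)-f(m),\qquad -\Delta m-\div(m\nabla H(\nabla u))=0,\qquad \int_{\R^N}m\,dx=M,
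\]
with $f$ increasing, so that the players attract each other. For $N=1$ we prove uniqueness for every convex coercive potential and a large class of convex Hamiltonians. For $H(p)=|p|^\gamma/\gamma$ with $\gamma'\ge N$ we prove uniqueness of the radial solution for every non-decreasing coercive radial potential of polynomial growth. Both results hold for all masses and allow $f(m)=m^\alpha$ up to the mass-critical exponent $\alpha=\gamma'/N$. Examples show that uniqueness fails above this exponent, and that convexity of $H$ and $V$ does not suffice when $N\ge2$.
\end{abstract}
\maketitle

\section{Introduction and main results}

Given $M>0$, we study the system
\begin{equation}\label{P}\tag{$P_M$}
\left\{
\begin{aligned}
&-\Delta u+H(\nabla u)+\lambda=V(x)-f(m) &&\text{in }\R^N,\\
&-\Delta m-\div\big(m\nabla H(\nabla u)\big)=0 &&\text{in }\R^N,\qquad \int_{\R^N}m\,dx=M.
\end{aligned}\right.
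\end{equation}
A \emph{solution} is a triple $(u,m,\lambda)\in C^2(\R^N)\times C^1(\R^N)\times\R$ with $m>0$ and $m\nabla H(\nabla u)\in L^1(\R^N)$, the second equation being understood in the sense of distributions. No growth condition is imposed on $u$, and functions $u$ that differ by a constant are identified. The model case is
\begin{equation}\label{power}
H(p)=\frac{|p|^\gamma}{\gamma},\qquad f(m)=m^\alpha,\qquad \gamma>1,\quad\alpha>0.
\end{equation}

The system describes the ergodic equilibria of a large population of players. When $f$ is decreasing, uniqueness follows from the monotonicity argument of Lasry and Lions \cite{LL}. In the \emph{focusing case}, where $f$ is increasing, that argument does not apply. This case was studied by Cirant \cite{C16}. For coercive potentials and $\alpha<\gamma'/N$, Cesaroni and Cirant \cite{CC} obtained ground states of every mass. The \emph{mass-critical case} $\alpha=\gamma'/N$ was treated, for $\gamma'>N$, by Cirant, Kong, Wei and Zeng \cite{CKWZ}; there, ground states exist only below a threshold mass. These works do not decide whether a given mass carries one equilibrium or several.

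The uniqueness results we know of concern the quadratic Hamiltonian, for which the Hopf--Cole transformation leads to a nonlinear Schr\"odinger equation. For radial potentials satisfying differential inequalities, uniqueness at fixed $\lambda$ is proved in \cite{KT,SW}. Fixing the mass requires in addition the monotonicity of $M$ along the branch, which is obtained in \cite{MST} for a class of even potentials on the line. For uniqueness near the threshold mass see \cite{GLW}, and for the logarithmic equation in convex domains see \cite{JS}. Very recently, Lam \cite{Lam} studied a discounted game on the line with focusing logarithmic coupling, and gave a uniqueness result in the quadratic case. Some condition on $V$ is needed, since double wells produce several solutions \cite{KKP}.

Here we give uniqueness theorems for non-quadratic Hamiltonians, with no restriction on the mass. We start with the line, under the assumptions
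\begin{equation}\label{A0}\tag{$A_0$}
\left\{
\begin{aligned}
&N=1,\ V\text{ is convex and }V(x)\to+\infty\text{ as }|x|\to\infty,\\
&H\in C^1(\R)\text{ is strictly convex and }H(0)=H'(0)=0,\\
&\text{there are }\gamma_0>1,\ R>0\text{ such that }pH'(p)\ge\gamma_0H(p)\text{ for }|p|\ge R,\\
&f\in C^1(0,\infty)\text{ is non-decreasing and }P(s):=\textstyle\int_0^s\tau f'(\tau)\,d\tau<\infty.
\end{aligned}\right.
\end{equation}
The condition $H(0)=H'(0)=0$ is only a normalization, reached by adding a linear function to $u$ and a constant to $\lambda$. We link $H$ and $f$ by requiring that, for some $r\ge1$,
\begin{equation}\label{A1}\tag{$A_1$}
\left\{
\begin{aligned}
&p\mapsto |H'(p)|^{r-1}/p\ \text{ and }\ p\mapsto |H'(-p)|^{r-1}/p\ \text{ are non-increasing on }(0,\infty),\\
&s\mapsto P(s)/s^{r+1}\ \text{ is non-increasing on }(0,\infty).
\end{aligned}\right.
\end{equation}

\begin{theorem}\label{th1}
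Assume \eqref{A0} and \eqref{A1}. Then, for every $M>0$, problem \eqref{P} has at most one solution. For this solution, $u$ is strictly convex and $m$ is log-concave.
\end{theorem}

\begin{remark}$ $
\begin{itemize}
\item[a)] Neither $V$ nor $H$ has to be even.
\item[b)] For $r=1$ the first line of \eqref{A1} is automatic. Thus every Hamiltonian in \eqref{A0} is allowed when $f(m)=\log m$, or $f(m)=m^\alpha$ with $\alpha\le1$.
\item[c)] In the model case one takes $r=\gamma'$, and the theorem covers all $\alpha\le\gamma'$.
\end{itemize}
\end{remark}

For radial data we can work in any dimension and drop the convexity of $V$. We assume
\begin{equation}\label{A2}\tag{$A_2$}
\left\{
\begin{aligned}
&N\ge1,\ H\text{ and }f\text{ are given by \eqref{power}, with }\gamma'\ge N\text{ and }\alpha\le\gamma'/N,\\
&V=V(|x|)\text{ is locally Lipschitz and non-decreasing in }|x|,\\
&V(x)\to+\infty\text{ as }|x|\to\infty,\text{ and }V(x)\le C(1+|x|)^\beta\text{ for some }C,\beta>0.
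\end{aligned}\right.
\end{equation}

\begin{theorem}\label{th2}
Assume \eqref{A2}. Then, for every $M>0$, problem \eqref{P} has at most one radial solution. For this solution, $m$ is strictly decreasing in $|x|$.
\end{theorem}

In the model case, with $r=\gamma'$, one-dimensional and radial solutions are related through $m=w^r$ to the equation
\begin{equation}\label{Q}
-r^{r-1}\Delta_rw+V(x)w^{r-1}=\lambda w^{r-1}+w^{r\alpha+r-1},\qquad w>0,\quad w\in W^{1,r}(\R^N),
\end{equation}
see \cite{C15}. The associated energy is
\[
E(w)=\int_{\R^N}\Big(r^{r-1}|\nabla w|^r+V|w|^r-\frac{|w|^{r(1+\alpha)}}{1+\alpha}\Big)dx.
\]
Let $C_*$ be the best constant in $\int|w|^{r+r^2/N}\le C_*\big(\int|\nabla w|^r\big)\big(\int|w|^r\big)^{r/N}$, and define $M_*$ by $C_*M_*^{r/N}=r^{r-1}(1+r/N)$.

\begin{cor}\label{cor}
Let $H,f$ be as in \eqref{power}, and assume either \eqref{A0} or \eqref{A2}. In the second case only radial solutions are counted. Suppose that $\alpha<\gamma'/N$, or that $\alpha=\gamma'/N$ and $M<M_*$. Then:
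\begin{itemize}
\item \eqref{P} has exactly one solution, and $m^{1/r}$ minimizes $E$ on $\{\int|w|^r=M\}$;
\item $\lambda$ is a strictly decreasing function of $M$;
\item if $\alpha<\gamma'/N$, then \eqref{Q} has at most one solution for each $\lambda\in\R$.
\end{itemize}
\end{cor}

The last two results mark the limits of these theorems.

\begin{theorem}\label{th3}
Let $N=1$, $V(x)=|x|$, and let $H,f$ be as in \eqref{power} with $\alpha>\gamma'$. Then \eqref{P} has at least two even solutions for every small $M>0$.
\end{theorem}

\begin{theorem}\label{th4}
Let $N\ge2$ and $f(m)=\log m$. There are positive definite quadratic forms $H$ and $V$ such that \eqref{P} has at least three solutions for every $M>0$.
\end{theorem}

\begin{remark}
Theorem \ref{th2} says nothing about non-radial solutions or about the range $\gamma'<N$. The Hamiltonian of Theorem \ref{th4} is anisotropic, and we do not settle the case of an isotropic Hamiltonian with a non-radial convex potential in dimension $N\ge2$.
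\end{remark}

We now describe the proofs. As a function of $x$, the density solves a superlinear equation, and solutions cannot be compared. We use a mass as the independent variable instead. On the line, this is the mass to the left of $x$, and the unknown becomes the density-quantile function \cite{Par}. It solves a problem of \emph{sublinear} type, in which the potential appears through a positive nonlocal term. The mass-critical exponent is exactly the borderline of the D\'iaz--Sa\'a uniqueness condition \cite{DS} for that problem, and Picone's inequality \cite{AH} produces a monotone quantity.

In the radial case we use the mass lying below a given level. The unknown is then the height function of Delgadino, Yan and Yao \cite{DYY}, who showed that interaction energies are convex in this variable. The kinetic energy now involves second derivatives, and we need a second order Picone inequality, which holds for $\gamma'\ge N$.

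Section \ref{S2} contains the two Picone inequalities. Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{S3} and \ref{S4}, and Corollary \ref{cor} in Section \ref{S5}. Section \ref{S6} contains the examples.

\medbreak
\begin{center}\textbf{Notation.}\end{center}
\begin{enumerate}{\small
\item[1)] We write $\gamma'=\gamma/(\gamma-1)$, $z_+=\max(z,0)$ and $\Delta_rw=\div(|\nabla w|^{r-2}\nabla w)$.
\item[2)] After a translation and a change of $\lambda$, we assume $V\ge V(0)=0$. For convex $V$, we denote by $V'$ the right derivative.
\item[3)] $C$ and $c$ are positive constants, which may depend on the solutions under consideration.}
\end{enumerate}

\section{Preliminaries}\label{S2}

Assume \eqref{A0}. Integrating $pH'\ge\gamma_0H$ gives $H(p)\ge c|p|^{\gamma_0}$ for $|p|\ge R$. Hence $H'$ is an increasing homeomorphism of $\R$, and the Legendre transform $L$ of $H$ satisfies
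\[
L'=(H')^{-1},\qquad L(H'(p))=pH'(p)-H(p),\qquad L\ge L(0)=0.
\]
For $|p|\ge R$ we have $L(H'(p))\ge(1-1/\gamma_0)pH'(p)$. Therefore
\begin{equation}\label{doubling}
0\le yL'(y)\le C(1+L(y))\qquad\text{for all }y\in\R.
\end{equation}
The first line of \eqref{A1} says that $|L'(y)|/|y|^{r-1}$ is non-decreasing in $|y|$ on each half-line.

The next lemma is a non-homogeneous form of Picone's inequality; compare \cite{BT,BF}.

\begin{lemma}\label{pic1}
Assume \eqref{A0} and \eqref{A1}. Let $J,K$ be positive $C^1$ functions on an interval, and let $\chi=(K^r-J^r)/(rJ^{r-1})$. Then
\[
L(-K')-L(-J')\ge-L'(-J')\,\chi'.
\]
\end{lemma}

\begin{proof}
Put $y=-J'$, $z=-K'$ and $q=K/J$, so that $-\chi'=q^{r-1}z-\frac{r-1}{r}q^ry-\frac yr$. The case $y=0$ is trivial, and by symmetry we may assume $y>0$. Young's inequality gives $-y^{r-1}\chi'\le(z_+^r-y^r)/r$. Hence
\[
-L'(y)\chi'\le\int_y^{z_+}\frac{L'(y)}{y^{r-1}}\,s^{r-1}ds\le\int_y^{z_+}L'(s)\,ds\le L(z)-L(y).\qedhere
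\]
\end{proof}

For the second inequality, fix $r>1$ and $k\ge1$, and put $a=k+r-2>0$ and $b=r-1>0$. Call a $C^2$ function $h$ of one variable \emph{admissible} if $h$, $\dot h$ and $\ddot h$ are positive. For such $h$, let
\[
\ell[h]=\dot h^{\,1+a+b}\,(h\ddot h)^{-b}.
\]

\begin{lemma}\label{pic2}
Let $h,g$ be admissible, and let $\chi=(g^k-h^k)/(kh^{k-1})$. Then
\[
\ell[g]-\ell[h]\ge\ell[h]\Big((1+a+b)\frac{\dot\chi}{\dot h}-b\,\frac{\chi}{h}-b\,\frac{\ddot\chi}{\ddot h}\Big).
\]
At a point of equality, $\dot g/g=\dot h/h$.
\end{lemma}

\begin{proof}
Let $(\theta,\xi,\eta)$ be the values of $h^k$ and of its first two derivatives at a given point. Set
\[
Z(\theta,\xi,\eta)=\eta-\Big(1-\frac1k\Big)\frac{\xi^2}{\theta}.
\]
Then $\dot h=\frac1k\theta^{1/k-1}\xi$ and $\ddot h=\frac1k\theta^{1/k-1}Z$. So $Z>0$ and
\[
\ell[h]=k^{-1-a}\Lambda(\theta,\xi,\eta),\qquad\text{where }\ \Lambda=\xi^{1+a+b}\,\theta^{-a}Z^{-b}.
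\]
Denote by a tilde the corresponding quantities for $g$. The weighted arithmetic-geometric mean inequality gives
\[
\frac{\tilde\Lambda}{\Lambda}\ge(1+a+b)\frac{\tilde\xi}{\xi}-a\frac{\tilde\theta}{\theta}-b\frac{\tilde Z}{Z},
\]
and equality forces $\tilde\xi/\xi=\tilde\theta/\theta$, that is, $\dot g/g=\dot h/h$.

Let $d$ denote the derivative at $(\theta,\xi,\eta)$ in the direction $(\tilde\theta-\theta,\tilde\xi-\xi,\tilde\eta-\eta)$. Since $k\ge1$, the function $Z$ is concave, and so $\tilde Z\le Z+dZ$. It follows that $\tilde\Lambda-\Lambda\ge d\Lambda$. Finally, $k^{-1-a}d\Lambda$ is the derivative at $\varepsilon=0$ of $\ell[h_\varepsilon]$, where $h_\varepsilon=((1-\varepsilon)h^k+\varepsilon g^k)^{1/k}$. As $\partial_\varepsilon h_\varepsilon|_{\varepsilon=0}=\chi$, this derivative is the right-hand side in the statement.
\end{proof}

\section{Uniqueness on the line}\label{S3}

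We first determine the behaviour of an arbitrary solution at infinity. The reflection $x\mapsto-x$, with $H(p)$ replaced by $H(-p)$, preserves our assumptions, so it is enough to argue at one end of the line.

\begin{prop}\label{stress}
Assume \eqref{A0} and let $(u,m,\lambda)$ solve \eqref{P}. Then:
\begin{enumerate}
\item[i)] $m'=-mH'(u')$, and $m(x)\to0$ as $|x|\to\infty$;
\item[ii)] the function $\Sigma:=mu''-P(m)$ satisfies $\Sigma(x)=\int_x^\infty mV'\,d\tau>0$ for all $x$;
\item[iii)] $\int_\R mL(H'(u'))\,dx<\infty$ and $\int_\R m\,xV'(x)\,dx<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
\textit{i)} The second equation says that $m'+mH'(u')$ is a constant $j$. Since $mH'(u')\in L^1$, we get $m(x)=jx+O(1)$, and the positivity of $m$ forces $j=0$. Thus $m\in W^{1,1}(\R)$, and $m$ tends to zero at infinity.

\smallbreak
\textit{ii)} By the first equation, $u''$ is locally Lipschitz and $u'''=H'(u')u''-V'+f'(m)m'$ almost everywhere. Together with i), this gives
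\begin{equation}\label{Sigma}
\Sigma'=-mV'.
\end{equation}
So $\Sigma$ is non-increasing on $[0,\infty)$ and has a limit $l\in[-\infty,\infty)$ at $+\infty$. Since $P(m)\to0$, also $mu''\to l$.

If $l<0$, then $u'\to-\infty$, and by i) the density is eventually increasing. This is impossible.

If $l>0$, then for large $x$ we have $l/2\le mu''\le2l$ and $u'\ge R$. Hence
\[
\big(H(u')\big)'=H'(u')u''\le2l\,\frac{H'(u')}{m}=2l\Big(\frac1m\Big)'.
\]
It follows that $c(u')^{\gamma_0}\le H(u')\le C/m\le Cu''$ for large $x$. Then $u'$ blows up at a finite point, which is again impossible.

Thus $\Sigma\to0$ at $+\infty$, and likewise at $-\infty$. Now $xV'(x)\ge0$, with strict inequality for large $|x|$. Integrating \eqref{Sigma} from either end proves ii).

\smallbreak
\textit{iii)} By ii), $u''>0$. By i), $u'$ takes both signs. Hence $u'(-\tau)<0<u'(\tau)$ for large $\tau$. We multiply the first equation by $m$ and use
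\begin{equation}\label{ibp}
\int_{-\tau}^\tau mu''\,dx=\big[mu'\big]_{-\tau}^\tau+\int_{-\tau}^\tau mu'H'(u')\,dx
\end{equation}
to obtain
\[
\big[mu'\big]_{-\tau}^\tau+\int_{-\tau}^\tau mL(H'(u'))\,dx+\int_{-\tau}^\tau mV\,dx=\int_{-\tau}^\tau m\big(f(m)+\lambda\big)\,dx\le C.
\]
The three terms on the left are non-negative, so each is bounded. This gives the first assertion. By \eqref{doubling} and \eqref{ibp}, we also get $\int_\R\Sigma\le\int_\R mu''<\infty$. By ii) and Tonelli's theorem, $\int_\R\Sigma=\int_\R m\,xV'$.
\end{proof}

We now change variables. Let $X:(0,M)\to\R$ be the inverse of $x\mapsto\int_{-\infty}^xm$, and set
\[
J=m\circ X,\qquad p=u'\circ X,\qquad y=H'(p),\qquad\sigma=\Sigma\circ X>0.
\]
Proposition \ref{stress} becomes
\begin{equation}\label{sys}
X'=\frac1J,\qquad J'=-y,\qquad p'=\frac{P(J)+\sigma}{J^2},\qquad\sigma(t)=\int_t^MV'(X)\,d\tau.
\end{equation}
Moreover, $y$ is increasing, $J$ vanishes at $0$ and $M$, and
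\begin{equation}\label{finite}
L(y)\in L^1(0,M),\qquad XV'(X)\in L^1(0,M).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
The convexity of $u$ and the log-concavity of $m$ follow from Proposition \ref{stress}. Consider two solutions, indexed by $i=1,2$, and let $j$ denote the other index. On $(0,M)$ define
\[
\chi_i=\frac{J_j^r-J_i^r}{rJ_i^{r-1}},\qquad\Psi=p_1\chi_1+p_2\chi_2-(\sigma_1-\sigma_2)(X_1-X_2).
\]
The function $\Psi$ is locally Lipschitz.

\medbreak
\noindent\textbf{Step 1:} \textit{$\Psi$ is non-decreasing.}
\smallbreak
Since $p_i=L'(-J_i')$, applying Lemma \ref{pic1} twice and adding gives $p_1\chi_1'+p_2\chi_2'\ge0$. By \eqref{A1},
\[
\sum_i\frac{P(J_i)}{J_i^2}\chi_i=\frac{J_2^r-J_1^r}{r}\Big(\frac{P(J_1)}{J_1^{r+1}}-\frac{P(J_2)}{J_2^{r+1}}\Big)\ge0.
\]
With $q=J_j/J_i$, put
\[
D_i:=\frac{\chi_i}{J_i^2}-(X_i'-X_j')=\frac1{J_i}\Big(\frac{q^r-1}{r}-1+\frac1q\Big).
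\]
As $(q^r-1)/r\ge\log q\ge1-1/q$, we have $D_i\ge0$, with equality only where $J_1=J_2$. Using \eqref{sys}, we conclude that
\begin{equation}\label{mono}
\Psi'\ge\sigma_1D_1+\sigma_2D_2+\big(V'(X_1)-V'(X_2)\big)(X_1-X_2)\ge0\qquad\text{a.e. in }(0,M).
\end{equation}

\noindent\textbf{Step 2:} \textit{$\limsup_{t\to M}\Psi\le0\le\liminf_{t\to0}\Psi$.}
\smallbreak
The reflection replaces $\Psi(t)$ by $-\Psi(M-t)$, so we only treat $t\to M$. There $p_i$, $y_i$ and $X_i$ are positive, and therefore
\[
\Psi\le\sum_i\Big(p_i\frac{J_j^r}{J_i^{r-1}}+\sigma_iX_j\Big).
\]
Let $\bar y_i=J_i(t)/(M-t)$, which is the mean of $y_i$ over $(t,M)$. Then $\bar y_i\ge y_i(t)$. Put $\bar y=\max(\bar y_1,\bar y_2)$. The monotonicity of $L'(y)$ and of $L'(y)/y^{r-1}$, followed by \eqref{doubling} and Jensen's inequality, gives
\[
p_i\frac{J_j^r}{J_i^{r-1}}\le(M-t)\frac{L'(\bar y_i)}{\bar y_i^{\,r-1}}\,\bar y_j^{\,r}\le(M-t)\,\bar yL'(\bar y)\le C\int_t^M\big(1+L(y_1)+L(y_2)\big)\,d\tau.
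\]
Since $X_j$ and $V'$ are non-decreasing,
\[
\sigma_i(t)X_j(t)\le\int_t^MX_jV'(X_i)\,d\tau\le\int_t^M\big(X_1V'(X_1)+X_2V'(X_2)\big)\,d\tau.
\]
Both bounds tend to zero by \eqref{finite}.

\medbreak
\noindent\textbf{Step 3:} \textit{Conclusion.}
\smallbreak
By Steps 1 and 2, $\Psi\equiv0$. As $\sigma_i>0$, \eqref{mono} forces $J_1=J_2$. Then \eqref{sys} gives $p_1=p_2$, $\sigma_1=\sigma_2$, and $X_2=X_1+x_0$ for some constant $x_0$. Differentiating $\sigma_1=\sigma_2$, we find $V'(x+x_0)=V'(x)$ almost everywhere. The function $V'$ is monotone and not constant, so $x_0=0$. Hence $m_1=m_2$ and $u_1'=u_2'$, and the first equation gives $\lambda_1=\lambda_2$.
\end{proof}

\section{Uniqueness of the radial solution}\label{S4}

Throughout this section we assume \eqref{A2} and put $r=\gamma'$ and $k=r/N\ge1$. The numbers $a,b$ are those of Lemma \ref{pic2}. For a radial solution we write $\rho=|x|$, $p=u'(\rho)$, $y=|p|^{\gamma-2}p$ and $H=|p|^\gamma/\gamma$.

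The flux $\rho^{N-1}(m'+my)$ is constant and vanishes at the origin. So \eqref{P} reads
\begin{equation}\label{rad}
m'=-my,\qquad p'+\frac{N-1}{\rho}\,p=H+\lambda-V+m^\alpha.
\end{equation}
Since $m$ and $m'$ are integrable near infinity, $m\to0$ as $\rho\to\infty$.

\begin{lemma}\label{radprop}
Every radial solution satisfies:
\begin{enumerate}
\item[i)] $1<p\le C\rho^{\beta/\gamma}$ for large $\rho$;
\item[ii)] $p'(0)>0$, and $p>0$ on $(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{i)} As $V\to\infty$, there is $\rho_1\ge1$ such that $p'<-1$ at every $\rho\ge\rho_1$ where $|p|\le1$. If $p\le1$ at some point of $[\rho_1,\infty)$, then $p\le-1$ eventually, and $m$ is eventually increasing. This is impossible, so $p>1$ on $[\rho_1,\infty)$.

On this interval, $p'\ge p^\gamma/\gamma-(N-1)p-C\rho^\beta$. Suppose that $p(\rho)^\gamma\ge K(\rho+1)^\beta$ at some point, where $K$ is a large constant. Then $p'\ge p^\gamma/(2\gamma)$ on $[\rho,\rho+1]$, and $p$ blows up within this interval. This proves the upper bound.

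\smallbreak
\textit{ii)} Consider $\mathcal E=m(H+\lambda-V)+m^{1+\alpha}/(1+\alpha)$. By \eqref{rad},
\[
\mathcal E'=-m\Big(\frac{N-1}{\rho}|p|^\gamma+V'\Big)\le0.
\]
By i), $m$ decays exponentially and $\mathcal E\to0$ at infinity. Since $V$ is unbounded, it follows that $\mathcal E>0$ everywhere. At each zero of $p$, including $\rho=0$, we thus have $\lambda-V+m^\alpha>\mathcal E/m>0$. So \eqref{rad} gives $p'>0$ at each zero of $p$, and ii) follows.
\end{proof}

In particular $m$ is strictly decreasing. Let $\nu=\omega\rho^N$ be the volume of the ball of radius $\rho$, and introduce
\[
s(\rho)=\int_{\R^N}\min\{m(x),m(\rho)\}\,dx=\nu\,m(\rho)+\int_{|x|>\rho}m\,dx.
\]
Then $s'=\nu m'=-\nu my<0$, so $s$ is a diffeomorphism from $(0,\infty)$ onto $(0,M)$. We regard all quantities as functions of $s$, denote $d/ds$ by a dot, and write $h(s)=m(\rho(s))$. We have
\[
\dot h=\frac1\nu,\qquad\ddot h=\frac{N}{\rho\,\nu^2my},
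\]
so $h$ is admissible. Since $p=y^{r-1}$ and $\rho^{-r}=(\omega\dot h)^k$, these formulas give
\[
\mathcal L:=\frac Nr\,\frac p\rho=\frac{N^r\omega^k}{r}\,\ell[h].
\]
Define also
\[
\mathcal A=\nu\Big(\frac{Np}{\rho}+V-\lambda-m^\alpha\Big),\qquad\mathcal B=-\nu^2mH,\qquad\Phi=\int_0^\rho\omega\tau^NV'(\tau)\,d\tau.
\]
Note that $\Phi$ is a non-decreasing function of $\rho$ which does not depend on the solution. In particular $\dot\Phi\le0$.

\begin{lemma}\label{identity}
For every $\chi\in C^2(0,M)$ we have, almost everywhere,
\[
\frac{d}{ds}\big(\mathcal A\chi+\mathcal B\dot\chi\big)=\mathcal L\Big((1+a+b)\frac{\dot\chi}{\dot h}-b\,\frac{\chi}{h}-b\,\frac{\ddot\chi}{\ddot h}\Big)+\big(\dot\Phi-\alpha h^{\alpha-1}\big)\chi.
\]
\end{lemma}

\begin{proof}
We compare coefficients, using $H=py/\gamma$ and $b\mathcal L=Np/(\gamma\rho)$. The formula for $\ddot h$ gives $\mathcal B=-b\mathcal L/\ddot h$. Next, by \eqref{rad},
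\[
\mathcal A=\nu\Big(\frac p\rho-p'+H\Big),\qquad\dot{\mathcal B}=\nu\Big(\frac{2N}{\gamma}\,\frac p\rho+p'-H\Big).
\]
Since $1+2N/\gamma=(1+a+b)N/r$, we get $\mathcal A+\dot{\mathcal B}=(1+a+b)\mathcal L/\dot h$. Finally, differentiating the definition of $\mathcal A$ with respect to $\rho$ and using \eqref{rad},
\[
\mathcal A'=\frac{N\nu}{\rho}H+\nu V'-\alpha\nu\,m^{\alpha-1}m'.
\]
Division by $s'=\nu m'$ gives $\dot{\mathcal A}=-b\mathcal L/h+\dot\Phi-\alpha h^{\alpha-1}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
Consider two radial solutions, indexed by $i=1,2$, and let $j$ be the other index. On $(0,M)$ define
\[
\chi_i=\frac{h_j^k-h_i^k}{kh_i^{k-1}},\qquad\Psi=\sum_i\big(\mathcal A_i\chi_i+\mathcal B_i\dot\chi_i\big)-(\Phi_1-\Phi_2)(h_2-h_1).
\]
Again $\Psi$ is locally Lipschitz.

\medbreak
\noindent\textbf{Step 1:} \textit{$\Psi$ is non-increasing.}
\smallbreak
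We apply Lemma \ref{identity} to the $i$-th solution with $\chi=\chi_i$, and add. By Lemma \ref{pic2}, the two terms containing $\mathcal L_i$ have a sum $-G\le0$, and $G$ vanishes only where $\dot h_1/h_1=\dot h_2/h_2$. Since $\alpha\le k$,
\[
\sum_ih_i^{\alpha-1}\chi_i=\frac1k\big(h_2^k-h_1^k\big)\big(h_1^{\alpha-k}-h_2^{\alpha-k}\big)\ge0.
\]
Since $k\ge1$, we have $\chi_i\ge h_j-h_i$, and so $\dot\Phi_i\chi_i\le\dot\Phi_i(h_j-h_i)$. Altogether,
\begin{equation}\label{mono2}
\dot\Psi\le-G-(\Phi_1-\Phi_2)(\dot h_2-\dot h_1)\le0.
\end{equation}
The last inequality holds because $\Phi$ is non-decreasing in $\rho$, while $\dot h=1/(\omega\rho^N)$ is decreasing in $\rho$.

\medbreak
\noindent\textbf{Step 2:} \textit{$\Psi$ tends to zero at both ends.}
\smallbreak
With $q=h_j/h_i$ we have
\begin{equation}\label{chi}
\chi_i=\frac{h_i}{k}(q^k-1),\qquad\dot\chi_i=q^{k-1}\dot h_j-\frac{(k-1)q^k+1}{k}\,\dot h_i.
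\end{equation}

Let $s\to M$, so that $\rho_i\to0$. Lemma \ref{radprop} ii) gives $M-s\sim c_i\rho_i^{N+\gamma}$ with $c_i>0$. Hence $\nu_1$ and $\nu_2$ are comparable, while $h_i\to m_i(0)>0$. So $\chi_i=O(1)$ and $\dot\chi_i=O(1/\nu_i)$. As $\mathcal A_i,\Phi_i=O(\nu_i)$ and $\mathcal B_i=O(\nu_i^2)$, we obtain $\Psi\to0$.

Let $s\to0$, so that $\rho_i\to\infty$. Lemma \ref{radprop} i) gives $m_i(\tau)\le m_i(\rho)e^{\rho-\tau}$ for $\tau\ge\rho$ and $\rho$ large. Therefore
\[
h_i\le s\le C\nu_ih_i\qquad\text{and}\qquad\rho_i\le C|\log s|.
\]
In particular $q\le C\nu_i$. By \eqref{chi} and the polynomial bounds on $V$ and $p_i$, the quantities $\mathcal A_i$, $\Phi_i$ and $\dot\chi_i$ are $O(|\log s|^C)$. Likewise $\mathcal B_i$, $h_i$ and $\chi_i$ are $O(s|\log s|^C)$. Again $\Psi\to0$.

\medbreak
\noindent\textbf{Step 3:} \textit{Conclusion.}
\smallbreak
We have shown that $\Psi\equiv0$, so both terms in \eqref{mono2} vanish. From $G=0$ we get $h_2=\mu h_1$ for a constant $\mu>0$, and then $\rho_2=\mu^{-1/N}\rho_1$. If $\mu\ne1$, the second term gives $\Phi(\rho)=\Phi(\mu^{-1/N}\rho)$ for all $\rho>0$. The monotone function $\Phi$ would then be constant, and so would $V$. Thus $\mu=1$ and $m_1=m_2$. By \eqref{rad}, the two solutions coincide.
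\end{proof}

\section{Proof of Corollary \ref{cor}}\label{S5}

Let $r=\gamma'$. The existence part is the usual minimization, compare \cite{CC,CKWZ}. The Gagliardo--Nirenberg inequality
\[
\int|w|^{r(1+\alpha)}\le C\|\nabla w\|_r^{N\alpha}\|w\|_r^{r(1+\alpha)-N\alpha}
\]
and the definition of $M_*$ show that minimizing sequences for $E$ on $\{\int|w|^r=M\}$ are bounded in $W^{1,r}$, with $\int V|w|^r$ bounded. Since $V$ is coercive and $r\ge N$, they are relatively compact in $L^r\cap L^{r(1+\alpha)}$. So there is a minimizer $w_M\ge0$. Under \eqref{A2} we take it radial, by Schwarz symmetrization. It solves the equation in \eqref{Q} for some $\lambda$.

Let $w\ge0$ be any non-trivial one-dimensional or radial weak solution of that equation in $W^{1,r}$. Then $w\in L^q_{\rm loc}$ for all $q<\infty$. Integrating the equation once (from the origin in the radial case) shows that $w$ and $|w'|^{r-2}w'$ are $C^1$. By the strong maximum principle \cite{V}, $w>0$. Set
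\[
m=w^r,\qquad\nabla u=-r^{r-1}\frac{|\nabla w|^{r-2}\nabla w}{w^{r-1}}.
\]
Then $u\in C^2$, and
\[
m\nabla H(\nabla u)=-\nabla m\in L^1,\qquad\Delta u-H(\nabla u)=-r^{r-1}\frac{\Delta_rw}{w^{r-1}}=\lambda-V+m^\alpha.
\]
So $(u,m,\lambda)$ solves \eqref{P} with $M=\int w^r$. Theorems \ref{th1} and \ref{th2} now give the first assertion.

Next write $z_M=M^{-1/r}w_M$ and
\[
\mathcal K(z)=\int\big(r^{r-1}|\nabla z|^r+V|z|^r\big),\qquad\mathcal W(z)=\frac{1}{1+\alpha}\int|z|^{r(1+\alpha)}.
\]
The function $z_M$ minimizes $\mathcal K-M^\alpha\mathcal W$ on $\{\int|z|^r=1\}$. The minimum value $e(M)$ is therefore decreasing in $M$. Adding the minimality inequalities for two values of $M$ shows that $\mathcal W(z_M)$ is non-decreasing. Testing \eqref{Q} with $w_M$ gives
\[
\lambda=e(M)-\alpha M^\alpha\mathcal W(z_M),
\]
which is strictly decreasing in $M$. Finally, if $\alpha<r/N$, every solution of \eqref{Q} in the class considered equals $w_M$ for its own mass $M$. The last assertion follows. \qed

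\section{Multiplicity results}\label{S6}

\begin{proof}[\textbf{Proof of Theorem \ref{th3}}]
Let $r=\gamma'$ and $T=M/2\le1$. For $V=|x|$ and an even solution, the function $\sigma$ in \eqref{sys} is explicit. Measuring the mass $t$ from the origin, we are led to the initial value problem
\begin{equation}\label{shoot}
J'=-H'(p),\qquad p'=g(t,J):=\frac{\alpha}{1+\alpha}J^{\alpha-1}+\frac{(T-t)_+}{J^2},\qquad J(0)=h>0,\quad p(0)=0.
\end{equation}
Since $g$ is positive and locally Lipschitz for $J>0$, we may take $p$ as the independent variable. This shows that the solution is unique, and so it depends continuously on $h$. The function $J$ is concave and decreasing, and it reaches zero at a finite time $S(h)$.

\medbreak
\noindent\textbf{Step 1:} \textit{For small $T$, there are $h_1<1<h_2$ with $S(h_1)=S(h_2)=T$.}
\smallbreak
Continuous dependence makes $S$ lower semicontinuous. By concavity, $S(h)\le t+J(t)/|J'(t)|$ for $0<t<S(h)$, and this bound tends to $S(h)$ as $t\to S(h)$. Hence $S$ is continuous.

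For $h=1$ we have $g\le5$ as long as $J\ge1/2$. So $S(1)$ is bounded below by a positive constant independent of $T\le1$. Fix $T$ smaller than this constant.

Suppose that $S(h)\ge T$. On $[0,T/2]$ we then have $h/2\le J\le h$, and so
\[
g\ge g_0:=\frac{\alpha}{1+\alpha}\Big(\frac h2\Big)^{\alpha-1}+\frac{T}{2h^2}.
\]
Thus $h\ge\int_0^{T/2}(g_0t)^{\gamma-1}dt$, that is, $g_0\le C_Th^{r-1}$. This fails for small $h$. It also fails for large $h$, because $\alpha>r$. The intermediate value theorem gives $h_1$ and $h_2$.

\medbreak
\noindent\textbf{Step 2:} \textit{Each $h$ with $S(h)=T$ gives an even solution with $m(0)=h$.}
\smallbreak
The map $X(t)=\int_0^tJ^{-1}d\tau$ sends $[0,T)$ onto an interval $[0,x_*)$. On this interval define $m(X)=J$ and $u'(X)=p$. Then
\[
m'=-mH'(u'),\qquad mu''-P(m)=T-t.
\]
Concavity gives $J\ge h(T-t)/T$, so $u''$ is bounded. If $x_*$ were finite, $u'$ would be bounded and $m$ could not tend to zero at $x_*$. Hence $x_*=\infty$.

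Differentiating the second relation with respect to $x$ gives $u'''-H'(u')u''-f'(m)m'=-1$. So $u''-H(u')-f(m)+x$ is a constant $\lambda$. The even extensions of $u$ and $m$ solve \eqref{P}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th4}}]
It is enough to treat $N=2$. For each further coordinate, we add $p_i^2/2$ to $H$, add $x_i^2$ to $V$ and to $u$, and multiply $m$ by $\pi^{-1/2}e^{-x_i^2}$.

For $\kappa>0$ and $v=(-5,1)^T$, let
\[
D=\begin{pmatrix}1&0\\0&\kappa\end{pmatrix},\qquad Q=vv^T+\kappa I,\qquad\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
We take $H(p)=\frac12D^{-1}p\cdot p$ and $V(x)=\frac12Qx\cdot x$.

\medbreak
\noindent\textbf{Step 1:} \textit{Reduction to a scalar equation.}
\smallbreak
For $j\in\R$, put $K=I+j\epsilon$ and $B=K^TDK$. The matrix $QB$ is diagonalizable with positive eigenvalues. We write them as $\mu_1^2+\mu_1$ and $\mu_2^2+\mu_2$, with $\mu_i>0$. Set
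\[
\Theta=(1+\mu_1)(1+\mu_2),\qquad S=\frac{Q+\Theta B^{-1}}{1+\mu_1+\mu_2},\qquad U=DKS.
\]
The matrix $S$ is symmetric and positive definite. On the eigenvectors of $QB$, the matrix $SB$ acts with eigenvalues $1+\mu_i$. Hence $(SB)^2-SB=QB$, that is,
\[
U^TD^{-1}U=SBS=Q+S.
\]

Suppose that $U$ is symmetric. Let $u=\frac12Ux\cdot x$ and $m=c\,e^{-Sx\cdot x/2}$, with $c$ chosen so that $m$ has mass $M$. The last identity gives the first equation of \eqref{P} for a suitable $\lambda$. The second equation holds because
\[
\nabla m+m\nabla H(\nabla u)=m(K-I)Sx=-j\,\epsilon\nabla m
\]
is divergence free.

Now $U$ is symmetric if and only if $\tr(\epsilon^TU)=0$. We have $DKB^{-1}=K^{-T}$ and $\tr(\epsilon^TK^{-T})=2j/(1+j^2)$. So the condition reads
\[
\Gamma_\kappa(j):=\tr(\epsilon^TDKQ)+\frac{2j}{1+j^2}\,\Theta=0.
\]
Different zeros of $\Gamma_\kappa$ give different densities. Indeed, $\tr(\epsilon^TDS)+j\tr(\epsilon^TD\epsilon S)=0$ determines $j$ from $S$, because the second trace is positive.

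\medbreak
\noindent\textbf{Step 2:} \textit{For small $\kappa$, the function $\Gamma_\kappa$ has at least three zeros.}
\smallbreak
As $\kappa\to0$, the eigenvalues of $QB$ tend to $(j-5)^2$ and $0$, and $\tr(\epsilon^TDKQ)\to j-5$. Therefore
\[
\Gamma_\kappa(j)\to\Gamma_0(j)=j-5+\frac{j}{1+j^2}\Big(1+\sqrt{1+4(j-5)^2}\Big).
\]
We compute
\[
\Gamma_0(0)=-5,\qquad\Gamma_0(1)=\frac{\sqrt{65}-7}{2}>0,\qquad\Gamma_0(3)=\frac{3\sqrt{17}-17}{10}<0,\qquad\Gamma_0(5)=\frac5{13}.
\]
For small $\kappa$, the continuous function $\Gamma_\kappa$ has the same signs at these four points. It thus vanishes in each of the intervals $(0,1)$, $(1,3)$ and $(3,5)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} W. Allegretto and Y. X. Huang, A Picone's identity for the $p$-Laplacian and applications, \emph{Nonlinear Anal.} 32 (1998).
\bibitem{BT} V. Bobkov and M. Tanaka, Generalized Picone inequalities and their applications to $(p,q)$-Laplace equations, \emph{Open Math.} 18 (2020).
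\bibitem{BF} L. Brasco and G. Franzina, Convexity properties of Dirichlet integrals and Picone-type inequalities, \emph{Kodai Math. J.} 37 (2014).
\bibitem{CC} A. Cesaroni and M. Cirant, Concentration of ground states in stationary mean-field games systems, \emph{Anal. PDE} 12 (2019).
\bibitem{C15} M. Cirant, A generalization of the Hopf--Cole transformation for stationary mean-field games systems, \emph{C. R. Math. Acad. Sci. Paris} 353 (2015).
\bibitem{C16} M. Cirant, Stationary focusing mean-field games, \emph{Comm. Partial Differential Equations} 41 (2016).
\bibitem{CKWZ} M. Cirant, F. Kong, J. Wei and X. Zeng, Critical mass phenomena and blow-up behaviors of ground states in stationary second order mean-field games systems with decreasing cost, \emph{J. Math. Pures Appl.} (2025).
\bibitem{DYY} M. G. Delgadino, X. Yan and Y. Yao, Uniqueness and nonuniqueness of steady states of aggregation-diffusion equations, \emph{Comm. Pure Appl. Math.} 75 (2022).
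\bibitem{DS} J. I. D\'iaz and J. E. Sa\'a, Existence et unicit\'e de solutions positives pour certaines \'equations elliptiques quasilin\'eaires, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 305 (1987).
\bibitem{GLW} Y. Guo, C.-S. Lin and J. Wei, Local uniqueness and refined spike profiles of ground states for two-dimensional attractive Bose--Einstein condensates, \emph{SIAM J. Math. Anal.} 49 (2017).
\bibitem{JS} E. Jeon and J. Seo, Uniqueness and stability for the logarithmic Sobolev inequality on bounded convex domains, arXiv:2612.47647.
\bibitem{KT} Y. Kabeya and K. Tanaka, Uniqueness of positive radial solutions of semilinear elliptic equations in $\R^N$ and S\'er\'e's non-degeneracy condition, \emph{Comm. Partial Differential Equations} 24 (1999).
\bibitem{KKP} E. Kirr, P. G. Kevrekidis and D. E. Pelinovsky, Symmetry-breaking bifurcation in the nonlinear Schr\"odinger equation with symmetric potentials, \emph{Comm. Math. Phys.} 308 (2011).
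\bibitem{Lam} H. J. Lam, On mean field games with focusing logarithmic local couplings, arXiv:2611.21195.
\bibitem{LL} J.-M. Lasry and P.-L. Lions, Mean field games, \emph{Jpn. J. Math.} 2 (2007).
\bibitem{MST} J. B. McLeod, C. A. Stuart and W. C. Troy, Stability of standing waves for some nonlinear Schr\"odinger equations, \emph{Differential Integral Equations} 16 (2003).
\bibitem{Par} E. Parzen, Nonparametric statistical data modeling, \emph{J. Amer. Statist. Assoc.} 74 (1979).
\bibitem{SW} N. Shioji and K. Watanabe, A generalized Poho\v{z}aev identity and uniqueness of positive radial solutions of $\Delta u+g(r)u+h(r)u^p=0$, \emph{J. Differential Equations} 255 (2013).
\bibitem{V} J. L. V\'azquez, A strong maximum principle for some quasilinear elliptic equations, \emph{Appl. Math. Optim.} 12 (1984).
\end{thebibliography}

\end{document}
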